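\documentclass[11pt, oneside]{amsart}

\usepackage[centering]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand\PSL{\mathrm{PSL}}
\newcommand\dd{\mathrm{d}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\OO{\mathrm{O}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\Si}{Si}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{The ambient prime geodesic theorem by positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dever and Mili\'cevi\'c on the joint distribution of length and holonomy, in possibly shrinking intervals, for closed geodesics of a compact hyperbolic 3-manifold. The proof compares two test functions in the trace formula, uses no form of Weyl's law, and slightly improves the error term.
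\end{abstract}

\subjclass[2020]{Primary 11F72; Secondary 42A82, 53C22}
\keywords{Closed geodesics, holonomy, trace formula, positive definite functions}

\maketitle

\section{Introduction}

The Selberg trace formula expresses the error in a smoothed count of closed geodesics as a sum over the spectrum. This sum is usually estimated by bounding the density of the spectrum, itself a consequence of the trace formula, and then summing against a decaying Fourier transform. In this paper, we count geodesics by length and holonomy without these two steps. A single comparison bounds the whole spectral sum by the Laplacian of an explicit function at the origin.

\subsection{Counting by length and holonomy}

Throughout, $\Gamma$ is a torsion-free uniform lattice in $G=\PSL_2\mathbb{C}$, and $M=\Gamma\backslash\mathbb{H}^3$. A non-identity element $\gamma\in\Gamma$ is conjugate in $G$ to $\mathrm{diag}(e^{(u+i\theta)/2},e^{-(u+i\theta)/2})$ for unique $u>0$ and $\theta\in\R/2\pi\Z$. These are the \emph{length} $\ell(\gamma)$ and the \emph{holonomy} $\hol(\gamma)$ of the closed geodesic attached to the conjugacy class $[\gamma]$ in $\Gamma$. We put $z_\gamma=(\ell(\gamma),\hol(\gamma))$ and
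\[ \pi_\Gamma(I,J)=\big|\big\{[\gamma]\text{ primitive}: z_\gamma\in I\times J\big\}\big|. \]
Let $1-\nu_j^2$, with $0<\nu_j<1$ and $1\leqslant j\leqslant k$, be the Laplace eigenvalues of $M$ in $(0,1)$, repeated according to multiplicity. The expected density of lengths is
\begin{equation}\label{varpi}
\dd\varpi_\Gamma(u)=\Big(e^{2u}+\sum_{j=1}^k e^{(1+\nu_j)u}\Big)\frac{\dd u}{u}\qquad(u\geqslant2).
\end{equation}
This expression is not integrable at $0$, so as in \cite{DM} we integrate it from $2$ on, giving $[0,2)$ no mass. Any other positive starting point changes the main term below by a bounded amount.

Sarnak \cite[Theorem 5.1]{Sarnak} counted the primitive classes of length at most $x$ with an error $\OO_{\Gamma,\epsilon}(e^{(5/3+\epsilon)x})$, and Sarnak and Wakayama \cite{SW} showed that their holonomies equidistribute. Margulis, Mohammadi, and Oh \cite{MMO} extended the equidistribution to geometrically finite, Zariski dense groups by dynamical methods. The following count, which is uniform in both intervals, is the \emph{ambient prime geodesic theorem} of Dever and Mili\'cevi\'c.

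\begin{theorem}[{\cite[Theorem 1.1]{DM}}]\label{main}
Let $\Gamma$ be a torsion-free uniform lattice in $\PSL_2\mathbb{C}$. For all $x>0$ and all intervals $I\subseteq[0,x]$ and $J\subseteq\R/2\pi\Z$,
\[ \pi_\Gamma(I,J)=\iint_{I\times J}\dd\varpi_\Gamma(u)\frac{\dd\theta}{2\pi}
+\OO_\Gamma\Big((|I|+|J|)^{2/3}\frac{e^{5x/3}}{x^{2/3}}+\frac{e^{3x/2}}{x^{1/2}}\Big). \]
\end{theorem}

Our proof starts from the same trace formula as \cite{DM}, in the form given by Lin and Lipnowski \cite{LL}, and uses no result proved in \cite{DM}. It also shows that $e^{3x/2}/x^{1/2}$ may be replaced by $e^{3x/2}/x$; see Theorem~\ref{refined}.

\subsection{Spectral densities and positivity}

The only earlier proof of Theorem~\ref{main} that we know of is the original one, which treats one frequency of holonomy at a time. Dever and Mili\'cevi\'c derive an even and an odd trace formula for each frequency, prove a local Weyl bound uniformly in the frequency \cite[Proposition~2.5]{DM}, and use it to estimate smoothed character sums. They remove the weights from these sums by integrating over a family of exponentially twisted test functions \cite[Proposition~5.1]{DM}. They then sum the Fourier series and bound the number of geodesics near the boundary of $I\times J$ \cite[\S6]{DM}. The same Weyl bound is an input to Dever's later study of bias in holonomy \cite{Dever}.

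Here we use only that the multiplicities in the trace formula are non-negative. Controlling a positive definite function far from the origin by its behavior near the origin is an idea of Wiener; see Shapiro \cite{Shapiro}, Logan \cite{Logan}, Montgomery \cite[Chapter~7]{Montgomery}, and Efimov, Ga\'al, and R\'ev\'esz \cite{EGR}. Test functions whose support is too small to meet any closed geodesic are a classical tool for bounding the spectrum \cite{DKV}, and positivity is also how the Weyl bound of \cite{DM} is proved. What we add is a single explicit function of small support whose Fourier transform dominates that of a smoothed rectangle at all frequencies, wherever the rectangle is placed. The remaining steps are standard: we approximate a sharp cutoff from above and below, as for instance in \cite{CG}, and we handle weights and imprimitive classes by a crude version of \cite[Lemmata~7.1, 7.2]{SW} and \cite[\S4]{DM}.

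\subsection{Overview}

Let $\sigma$ be the weighted counting measure of the points $z_\gamma$ minus its expected density. In Lemma~\ref{comparison}, we deduce from the trace formula that
\[ |\hat F|\leqslant\hat P\quad\Longrightarrow\quad |\sigma(F)|\leqslant\frac{\vol(M)}{\pi}|\Delta P(0)| \]
whenever $F$ is supported at positive lengths and $P\geqslant0$ is supported near the origin. Suppose that $F$ is the characteristic function of a rectangle with half-sides $a$ and $b$, smoothed at scale $\eta$. The elementary inequality $|\sin v|\leqslant\int_0^v(\sin s)\,\dd s/s$ allows us to take for $P$ the same smoothing of
\[ \log^+\frac{a}{|u|}\cdot\log^+\frac{b}{|\theta|}. \]
At the origin, each smoothed factor has a value of logarithmic size and a second derivative $\OO(\eta^{-2})$ (Lemma~\ref{majorant}). This bounds $\sigma$ on sharp rectangles (Proposition~\ref{rectangles}). Since the cutoffs are then already sharp, one partial summation removes the weights, and we conclude in Section~\ref{count-sec} by choosing $\eta$.

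\subsection{Notation}

Constants implied by $\ll$ and $\OO$ depend at most on $\Gamma$. We write $\log^+=\max(\log,0)$, $\chi_A$ for the characteristic function of $A$, and $\sigma(F)=\int F\,\dd\sigma$. On both $\R^2$ and $T=\R\times(\R/2\pi\Z)$, we use the variable $z=(u,\theta)$, the measure $\dd z=\dd u\,\dd\theta/2\pi$, and the operator $\Delta=\partial_u^2+\partial_\theta^2$. Fourier transforms on $\R$ and $\R^2$ are
\[ \hat f(t)=\int_\R f(u)e^{-itu}\,\dd u,\qquad \hat F(t,n)=\int_{\R^2}F(z)e^{-i(tu+n\theta)}\,\dd z. \]

\section{The trace formula and a comparison principle}

\subsection{Background on geodesics and representations}

Every $\gamma\neq1$ in $\Gamma$ is a positive power of a primitive element $\gamma_0$. Let $\ell_0>0$ be the length of the shortest closed geodesic on $M$. We will need the familiar packing bound
\begin{equation}\label{packing}
N(y):=\big|\big\{[\gamma]\neq1:\ell(\gamma)\leqslant y\big\}\big|\ll e^{2y}.
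\end{equation}
To see it, fix $o\in\mathbb{H}^3$ and let $d$ be the diameter of $M$. Each class has a representative $\gamma$ whose axis passes within distance $d$ of $o$, so that $\gamma o$ lies within distance $\ell(\gamma)+2d$ of $o$. Distinct elements of $\Gamma$ send $o$ to points at least $\ell_0$ apart, and a ball of radius $r$ has volume $\OO(e^{2r})$. This gives \eqref{packing}.

The space $L^2(\Gamma\backslash G)$ is a discrete sum of irreducible unitary representations $\pi$ with finite multiplicities $m_\Gamma(\pi)$. By their classification \cite[Theorem~16.2]{Knapp}, its constituents are the trivial representation, the complementary series $\pi_{\nu_j,0}$ ($1\leqslant j\leqslant k$) corresponding to the eigenvalues $1-\nu_j^2$, and unitary principal series $\pi_{it,n}\cong\pi_{-it,-n}$ with $(t,n)\in\R\times\Z$. Put
\[ W(z)=|1-e^{u+i\theta}|\,|1-e^{-u-i\theta}|=2\cosh u-2\cos\theta. \]

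\begin{theorem}[Selberg trace formula {\cite[Corollary B.7]{LL}}]\label{trace}
For every $\Phi\in C_c^\infty(T)$ with $\Phi(-z)=\Phi(z)$,
\begin{multline*}
\sum_{\pi_{\nu,n}}m_\Gamma(\pi_{\nu,n})\int_T\Phi(z)e^{\nu u+in\theta}\,\dd z+\frac12\int_T\Phi(z)W(z)\,\dd z\\
=-\frac{\vol(M)}{2\pi}\Delta\Phi(0)+\sum_{[\gamma]\neq1}\frac{\ell(\gamma_0)}{W(z_\gamma)}\Phi(z_\gamma).
\end{multline*}
The sum on the left runs over the isomorphism classes of unitary principal and complementary series representations, and it converges absolutely.
\end{theorem}

\subsection{Comparison of test functions}

It is convenient to unfold this formula to the plane. Let $\mu$ be the positive measure on $\R^2$ to which each class $[\gamma]\neq1$ contributes the mass $\ell(\gamma_0)/W(z_\gamma)$ at every point lying above $z_\gamma$ or $-z_\gamma$. Define
\[ \rho(z)=W(z)+2\sum_{j=1}^k\cosh(\nu_ju)\geqslant0,\qquad \dd\sigma=\dd\mu-\rho\,\dd z. \]
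Let $\Xi\subseteq\R\times\Z$ be the multiset to which each principal series constituent $\pi_{it,n}$, counted with multiplicity, contributes the two entries $(t,n)$ and $(-t,-n)$.

Given $F\in C_c^\infty(\R^2)$, apply Theorem~\ref{trace} to $\Phi(u,\theta)=\sum_{m\in\Z}\sum_\pm F(\pm(u,\theta+2\pi m))$. The trivial representation and the complementary series together give $\int F\rho\,\dd z$, and the sum over $[\gamma]$ is $\mu(F)$. Hence
\begin{equation}\label{unfolded}
\sigma(F)=\sum_{\xi\in\Xi}\hat F(\xi)+\frac{\vol(M)}{\pi}\sum_{m\in\Z}\Delta F(0,2\pi m).
\end{equation}

\begin{lemma}\label{comparison}
Let $F,P\in C_c^\infty(\R^2)$. Suppose that $F$ is supported in $\{u>0\}$, that $P$ is non-negative and supported in $(-\ell_0,\ell_0)\times(-2\pi,2\pi)$, and that $|\hat F|\leqslant\hat P$ on $\R^2$. Then
\[ |\sigma(F)|\leqslant\frac{\vol(M)}{\pi}|\Delta P(0)|. \]
\end{lemma}

\begin{proof}
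By \eqref{unfolded} for $F$ and for $P$,
\[ |\sigma(F)|=\Big|\sum_{\xi\in\Xi}\hat F(\xi)\Big|\leqslant\sum_{\xi\in\Xi}\hat P(\xi)=\sigma(P)-\frac{\vol(M)}{\pi}\Delta P(0). \]
Since $\mu$ has no mass in the strip $|u|<\ell_0$, we have $\sigma(P)=-\int P\rho\,\dd z\leqslant0$.
\end{proof}

The spectrum plays no further role in the paper.

\section{Sampling length and holonomy in rectangles}

In this section, we construct the functions $F$ and $P$ for Lemma~\ref{comparison} and use them to bound $\sigma$ on a rectangle.

\subsection{A logarithmic majorant}

Fix a smooth, even function $\psi\geqslant0$, supported in $[-1,1]$, with $\int\psi=1$ and $\hat\psi\geqslant0$. The convolution square of an even bump function of mass one on $[-\frac12,\frac12]$ will do. For $\eta>0$, let $\psi_\eta(u)=\eta^{-1}\psi(u/\eta)$, and for $a>0$ put
\[ f_a=\psi_\eta\star\chi_{[-a,a]},\qquad g_a=\psi_\eta\star\log^+\frac{a}{|\cdot|}. \]
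Both functions are smooth and non-negative, and they vanish for $|u|\geqslant a+\eta$. Moreover, $f_a\leqslant1$, with equality for $|u|\leqslant a-\eta$. For $a\leqslant0$ we set $f_a=g_a=0$.

\begin{lemma}\label{majorant}
For all $a,\eta>0$, we have $|\hat f_a|\leqslant\hat g_a$ on $\R$, and
\[ g_a(0)\ll1+\log^+\frac a\eta,\qquad g_a''(0)\ll\frac1{\eta^2}. \]
\end{lemma}

\begin{proof}
Since $\log^+(a/|u|)=\int_0^a\chi_{[-r,r]}(u)\,\dd r/r$ is integrable in $u$, Fubini's theorem gives
\begin{equation}\label{average}
g_a=\int_0^af_r\,\frac{\dd r}r,
\end{equation}
and likewise for derivatives and Fourier transforms. With $\Si(v)=\int_0^v(\sin s)\,\dd s/s$, we thus have
\[ \hat f_a(t)=\frac{2\sin(at)}t\hat\psi(\eta t),\qquad \hat g_a(t)=\frac{2\Si(at)}t\hat\psi(\eta t). \]
Both transforms are even and continuous, so the first claim follows from $|\sin v|\leqslant\Si(v)$ for $v>0$. For $v\leqslant\pi$, this inequality holds because $(\sin s)/s$ decreases on $(0,\pi]$. For $v\geqslant\pi$, we have $\Si(v)\geqslant\Si(2\pi)=1.41\ldots>1$, because the successive arches of $(\sin s)/s$ alternate in sign and decrease in area.

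Next, from $f_r(u)=\int_{u-r}^{u+r}\psi_\eta$ we read off that
\[ f_r(0)\ll\min(1,r/\eta),\qquad f_r''(0)=\psi_\eta'(r)-\psi_\eta'(-r)\ll r\eta^{-3}\chi_{[0,\eta]}(r). \]
Inserting these bounds in \eqref{average} proves the other two claims.
\end{proof}

\subsection{Passage to sharp cutoffs}

Put $\delta=\frac14\min(\ell_0,1)$. In what follows, intervals may or may not contain their endpoints.

\begin{prop}\label{rectangles}
Let $I\subseteq[2,x]$ and $J\subseteq\R$ be intervals with $|J|\leqslant2\pi$ and $|I|+|J|\leqslant H$, and let $0<\eta\leqslant\min(H,\delta)$. Then
\[ \sigma(I\times J)\ll(1+|I|)\,\mathcal{E},\qquad\text{where}\quad \mathcal{E}=\eta He^x+\frac1{\eta^2}\Big(1+\log\frac H\eta\Big). \]
\end{prop}

\begin{proof}
Cutting $I$ into $\OO(1+|I|)$ disjoint intervals, we may assume that $|I|\leqslant2\delta$. Let the rectangle $R=I\times J$ have center $(u_0,\theta_0)$ and half-sides $a=|I|/2$ and $b=|J|/2$. Define
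\[ F^\pm(z)=f_{a\pm\eta}(u-u_0)\,f_{b\pm\eta}(\theta-\theta_0),\qquad P^\pm(z)=g_{a\pm\eta}(u)\,g_{b\pm\eta}(\theta). \]
The functions $F^\pm$ are supported in $u\geqslant2-2\eta>0$. The functions $P^\pm$ are non-negative and supported in $|u|\leqslant3\delta<\ell_0$, $|\theta|\leqslant\pi+2\delta<2\pi$. Translation does not change the modulus of a Fourier transform, so $|\hat F^\pm|\leqslant\hat P^\pm$ by Lemma~\ref{majorant}. Lemmata~\ref{comparison} and \ref{majorant} now give
\begin{equation}\label{smooth}
\sigma(F^\pm)\ll\big|g_{a\pm\eta}''(0)\,g_{b\pm\eta}(0)+g_{a\pm\eta}(0)\,g_{b\pm\eta}''(0)\big|\ll\frac1{\eta^2}\Big(1+\log\frac H\eta\Big).
\end{equation}

Since $F^-\leqslant\chi_R\leqslant F^+$ and both $\mu$ and $\rho$ are non-negative,
\[ \sigma(F^-)-B\leqslant\sigma(R)\leqslant\sigma(F^+)+B,\qquad B=\int_{\R^2}(F^+-F^-)\rho\,\dd z. \]
The function $F^+-F^-$ takes values in $[0,1]$ and vanishes outside the $2\eta$-neighborhood, in the maximum norm, of the boundary of $R$. This neighborhood has area $\OO(\eta(a+b+\eta))=\OO(\eta H)$, and $\rho\ll e^x$ on it. Thus $B\ll\eta He^x$, which together with \eqref{smooth} proves the proposition.
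\end{proof}

\section{The ambient count}\label{count-sec}

In this section, we deduce Theorem~\ref{main} from Proposition~\ref{rectangles}. We identify an interval $J\subseteq\R/2\pi\Z$ with a real interval that projects bijectively onto it, and we write
\[ E(I,J)=\pi_\Gamma(I,J)-\iint_{I\times J}\dd\varpi_\Gamma(u)\frac{\dd\theta}{2\pi},\qquad h(u)=\frac{e^u}u. \]

\subsection{Weights and imprimitive classes}

The packing bound suffices to express $E(I,J)$ in terms of $\sigma$.

\begin{lemma}\label{weights}
For all intervals $I\subseteq[2,x]$ and $J\subseteq\R/2\pi\Z$,
\[ E(I,J)=\int_{I\times J}h(u)\,\dd\sigma+\OO(xe^x). \]
\end{lemma}

\begin{proof}
For $u\geqslant2$ we have $e^u/W(z)=1+\OO(e^{-u})$, and therefore
\[ \int_{I\times J}h(u)\,\dd\mu=\sum_{[\gamma]:\,z_\gamma\in I\times J}\frac{\ell(\gamma_0)}{\ell(\gamma)}+\OO\Big(\sum_{[\gamma]:\,2\leqslant\ell(\gamma)\leqslant x}e^{-\ell(\gamma)}\Big). \]
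By \eqref{packing}, the error term is $\ll\sum_{2\leqslant m\leqslant x}e^{-m}N(m+1)\ll e^x$. In the first sum, the primitive classes contribute $\pi_\Gamma(I,J)$. The others have the form $[\gamma_0^m]$ with $\ell(\gamma_0)\leqslant x/2$ and $2\leqslant m\leqslant x/\ell_0$, so they contribute $\OO(xN(x/2))=\OO(xe^x)$. Finally, $\rho(z)=e^u+\sum_je^{\nu_ju}+\OO(1)$ for $u\geqslant2$, so by \eqref{varpi},
\[ \int_{I\times J}h(u)\rho(z)\,\dd z=\iint_{I\times J}\dd\varpi_\Gamma(u)\frac{\dd\theta}{2\pi}+\OO(e^x). \]
Subtracting the two formulas gives the lemma.
\end{proof}

\subsection{Counts in shrinking intervals}

We now prove a slightly sharper form of Theorem~\ref{main}.

\begin{theorem}\label{refined}
Let $x\geqslant2$, and let $I\subseteq[0,x]$ and $J\subseteq\R/2\pi\Z$ be intervals. Put $H=\max(|I|+|J|,e^{-x/4})$ and $\lambda=1+\log(H^4e^x)$. Then
\begin{equation}\label{refined-bound}
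E(I,J)\ll\lambda^{1/3}H^{2/3}\frac{e^{5x/3}}x\ll(|I|+|J|)^{2/3}\frac{e^{5x/3}}{x^{2/3}}+\frac{e^{3x/2}}x.
\end{equation}
\end{theorem}

\begin{proof}
Since $e^{-x/4}\leqslant H\leqslant x+2\pi$, we have $1\leqslant\lambda\ll x$, with $\lambda=1$ when $H=e^{-x/4}$. This gives the second inequality in \eqref{refined-bound}. It also shows that the middle expression is at least $e^{3x/2}/x$, and so absorbs any term $\OO(xe^x)$. By \eqref{packing}, we may therefore assume that $x$ is large in terms of $\Gamma$, and we may replace $I$ by $I\cap[2,x]$ while keeping $H$ and $\lambda$ unchanged.

Choose
\[ \eta=\Big(\frac{\lambda}{He^x}\Big)^{1/3}. \]
Then $\eta^3\ll xe^{-3x/4}$, so that $\eta\leqslant\delta$ for large $x$. Moreover, $(H/\eta)^3=e^{\lambda-1}/\lambda$ lies in $[1,e^\lambda]$, so that $\eta\leqslant H$ and $\log(H/\eta)\leqslant\lambda$. Hence Proposition~\ref{rectangles} applies to every subinterval of $I$, with
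\[ \mathcal{E}\ll\eta He^x+\frac\lambda{\eta^2}=2\lambda^{1/3}(He^x)^{2/3}. \]

For $2\leqslant t\leqslant x$ we have $0\leqslant h'(t)\leqslant h(t)\leqslant h(x)e^{-(x-t)/2}$, because $e^{t/2}/t$ is increasing there. Writing $h(u)=h(2)+\int_2^uh'(t)\,\dd t$, we obtain
\begin{align*}
\int_{I\times J}h(u)\,\dd\sigma
&=h(2)\,\sigma(I\times J)+\int_2^xh'(t)\,\sigma\big((I\cap[t,x])\times J\big)\,\dd t\\
&\ll\mathcal{E}\Big(x+h(x)\int_2^x(1+x-t)e^{-(x-t)/2}\,\dd t\Big)\ll\mathcal{E}\,\frac{e^x}x.
\end{align*}
The first inequality in \eqref{refined-bound} now follows from Lemma~\ref{weights}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $x\geqslant2$, the claim is contained in \eqref{refined-bound}. For $0<x<2$, we have $|E(I,J)|\leqslant N(2)\ll1\leqslant e^{3x/2}/x^{1/2}$.
\end{proof}

\begin{remark}
The symmetry between length and holonomy, which is explained in \cite{DM} through the Plancherel measure, appears here as the symmetry of $\Delta$ in $u$ and $\theta$. In each term of \eqref{smooth}, one factor is differentiated twice and produces $\eta^{-2}$, while the other produces the logarithm. The logarithm is bounded when both sides of the rectangle are $\OO(\eta)$, which accounts for the gain of $x^{1/2}$ in the last term of \eqref{refined-bound}.
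\end{remark}

\end{document}
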